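# Coexistence curve of a fluid in an aerogel: exact results in the limit of large beads

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive rigorous bounds on the gas-liquid coexistence curve of a wetting fluid in a random off-lattice gel of fractal aggregates, in the limit where the silica beads are much larger than the fluid particles. The density jump is then the bulk one multiplied by a geometric factor θ. We prove that the isotherm is discontinuous when the aggregates have a small enough surface area, and we bound θ from above by means of their electrostatic capacity. The fractal dimension $d_f=2$ is a sharp threshold. As the porosity tends to 100% at fixed overlap of the aggregates, θ tends to one if $d_f<2$. If $d_f>2$, θ stays away from one, and it is arbitrarily small for strongly overlapping polydisperse aggregates. No closure or mean-field approximation is used.

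## I. INTRODUCTION

A basic question in the physics of porous media is whether a fluid confined in a random solid keeps a sharp gas-liquid transition, and how its coexistence curve then differs from the bulk one. Silica aerogels raise this question in an extreme form, because the solid fills only a few percent of space.

On the experimental side, the coexistence curves of $^4$He and N$_2$ in a 95% aerogel were reported to keep nearly the bulk critical temperature and exponent, while their amplitudes were divided by about 14 and 2.6 [1]. Later measurements found no unambiguous equilibrium transition [2], and the steps seen at low temperature have been attributed to avalanches [3]. The equilibrium behavior thus has to be settled by theory.

Krakoviack, Kierlik, Rosinberg and Tarjus [4] combined replica integral equations with the structure factor of a gel grown by diffusion-limited cluster-cluster aggregation (DLCA). They found small shifts of the critical point and a narrowing, by a factor of about 1.4 in a typical case. Their phase diagrams depend strongly on the closure, and their beads have the size of the fluid particles. They named large beads and the critical region as the outstanding problems. Subsequent studies have been numerical, using local mean-field theory [5] or simulation [6].

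Rigorous results concern the related [7] random-field Ising model. Its transition is rounded in two dimensions [8] and survives weak symmetric disorder in three [9]. An extension to lattice models without symmetry was announced by Zahradník (see Ref. [10]). These results do not cover a gel, which favors one phase, acts strongly near its strands, and is correlated over a length that diverges at high porosity.

In this paper we treat the limit of large beads for a gel of independently placed aggregates of arbitrary shape. We show that the narrowing can be arbitrarily strong at arbitrarily high porosity. We also show that a very dilute gel is a weak perturbation, as assumed in Ref. [4], when $d_f<2$ but not when $d_f>2$.

Section II sets up the formalism. Section III describes the gel, the connection with a microscopic fluid, and the probabilistic tools. The bounds are derived and discussed in Section IV.

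## II. THEORY

We first recall the capillary description of a confined fluid. We then recast it so that the solid acts as an additive external field. Throughout, $c$ and $C$ are positive constants that may change from line to line.

At $T<T_c$, let the bulk phases coexist at chemical potential $\mu_0$, with densities $\rho_v$ and $\rho_l=\rho_v+\Delta\rho_b$ and surface tension γ. The liquid is taken to wet the solid completely. A state is specified by the region $G$ occupied by gas, which is disjoint from the solid. Its grand potential relative to the filled gel is, in units of γ,

$$\Omega_\kappa(G)=P(G)-\kappa|G|,\qquad \kappa=(\mu_0-\mu)\Delta\rho_b/\gamma. \tag{1}$$

Here $|G|$ is the volume, and $P(G)=\int_{\partial G}\tau(\mathbf n)\,dA$ includes the part of $\partial G$ lying on the solid. An ordinary fluid has $\tau=1$. To cover lattice fluids as well, we allow any norm τ with values in $[1/3,1]$ on unit vectors. All bounds are uniform in τ.

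We use the standard properties of sets of finite perimeter [11]: compactness, lower semicontinuity, the coarea formula, and the inequalities

$$P(G\cup G')+P(G\cap G')\le P(G)+P(G'), \tag{2}$$

$$P(G;Q)\ge c\,\min(|Q\cap G|,|Q\setminus G|)^{2/3}, \tag{3}$$

where $P(G;Q)$ is the perimeter inside an open cube $Q$.

The minimizers for all κ can be encoded in one function, known from the theories of variational curvature and of total-variation denoising [12]. Let $\mathcal D$ be a torus or a bounded set of finite perimeter, and let $f\ge0$ be integrable. Consider $\Omega^f_\kappa(G)=\Omega_\kappa(G)+\int_Gf$ for $G\subset\mathcal D$. There is a function $w\ge0$, nondecreasing in $f$, such that $G_\kappa=\{w\le\kappa\}$ is the largest minimizer and

$$\min\Omega_\kappa^f=-\int_{\mathcal D}(\kappa-w)_+, \tag{4}$$

$$\int_F(w-f)\le P(F)\quad\text{for }F\subset\mathcal D, \tag{5}$$

with equality for $F=G_\kappa$ and $F=\mathcal D$.

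Indeed, let $G$ and $G'$ be minimizers for two sets of data with $\mathcal D\subset\mathcal D'$ and $f-\kappa\ge f'-\kappa'$. By Eq. (2), $G\cup G'$ also solves the second problem. There is thus a largest minimizer, which grows with κ and $\mathcal D$ and shrinks when $f$ grows. It is right-continuous in κ by lower semicontinuity. It is empty for $\kappa<0$, and comparison with $\mathcal D$ shows that it exhausts $\mathcal D$ as $\kappa\to\infty$. This defines $w$. Equation (4) holds because the minimum is concave in κ with slope $-|G_\kappa|$, and it gives the equality in Eq. (5) for $G_\kappa$. Restricting the problem to $F$ can only raise $w$, so $\Omega_\kappa^f(F)\ge-\int_F(\kappa-w)_+$. Letting $\kappa\to\infty$ gives Eq. (5). The equality for $\mathcal D$ follows from that for $G_\kappa$ by lower semicontinuity.

We now replace the solid by a field. Let the solid be a union of aggregates $X$ on a torus of side $L$ and volume $V$. Let $h_X$ be the function $w$ obtained for $\mathcal D=X$ and $f=0$, extended by zero. For a constant $K>0$, put

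$$f_X=h_X+K1_X,\qquad Z_X=\int f_X=P(X)+K|X|,\qquad f=\sum_Xf_X. \tag{6}$$

Applying Eq. (2) to $X$ and the complement of $G$, and then using Eq. (5), gives

$$P(G\setminus X)\le P(G)+P(X)-P(X\setminus G)\le P(G)+\int_{G\cap X}h_X .$$

Removing $X$ from $G$ therefore lowers $\Omega^f_\kappa$ by at least $(K-\kappa)|G\cap X|$. For $\kappa<K$, the unconstrained minimizers of $\Omega_\kappa^f$ are thus exactly the equilibrium states of Eq. (1). We always take $K$ larger than the values of κ considered.

From now on $w$ refers to this $f$ on the torus, and $g=f-w$. Equation (5) and the coarea formula give

$$\int g=0,\qquad \int\psi g\le\int\tau(\nabla\psi) \tag{7}$$

for every bounded ψ of bounded variation. Equality holds for $\psi=\chi\equiv1-1_{G_\kappa}$. Finally, let $D_X$ denote the change of a quantity when an aggregate $X$ is added. Monotonicity and $\int g=0$ give

$$D_Xw\ge0,\qquad\int D_Xw=Z_X. \tag{8}$$

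## III. MODEL SYSTEMS AND METHODS

An aggregate is a random union of a bounded number of spherical beads, for instance a DLCA cluster. It lies within a distance $\xi/2$ of its center and has surface area at most $A$. The gel is formed by placing independent aggregates at the points of a Poisson process of density $n$. Their overlap is measured by $u=n\xi^3$. We write $\mathsf E$ for the average over gels and $\langle\cdot\rangle$ for the average over one aggregate.

The field $\varrho=\sum_X1_X$ has mean $\phi=n\langle|X|\rangle$, and the porosity is $\Phi=e^{-\phi}$. Its covariance is $\phi\,\omega(\mathbf r)$, where $\omega(\mathbf r)=\langle|X\cap(X+\mathbf r)|\rangle/\langle|X|\rangle\le1$. The Fourier transform of ω is the quantity measured by small-angle scattering.

We call the gel *fractal*, with dimension $1<d_f<3$, if $\phi\le1$, each aggregate has at most $c_0(\xi/a)^{d_f}$ beads of radius at most $a$, and

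$$\langle|X|\rangle\ge a^3(\xi/a)^{d_f}/c_0,\qquad \omega(\mathbf r)\le c_0(a/r)^{3-d_f}. \tag{9}$$

Then φ equals $u(a/\xi)^{3-d_f}$ up to constant factors. Such scaling laws are observed with $d_f\simeq1.8$ in DLCA and base-catalyzed gels, and with $d_f\simeq2.4$ in neutrally reacted gels [13].

We call the gel *polydisperse* if $X=e^tX_0$, where $t$ is independent of $X_0$ and has a twice continuously differentiable density $q$ of compact support. We then set

$$b=\left[3+q'(t)/q(t)\right]_+ ,$$

and $\langle b^2\rangle$ is finite. Each of the two assumptions is used only where stated. Constants may then depend on $c_0$, $d_f$ and $q$.

We need three identities for a Poisson process of finite intensity measure Λ [14]. They are the Mecke formula, the Poincaré inequality, and the formula for a smooth change of intensity (with $Y$ bounded):

$$\mathsf E\sum_XY_X=\int\Lambda(dX)\,\mathsf E\,(Y_X+D_XY_X), \tag{10a}$$

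$$\mathrm{Var}\,Y\le\int\Lambda(dX)\,\mathsf E(D_XY)^2, \tag{10b}$$

$$\frac d{ds}\mathsf E_sY=\int\frac{d\Lambda_s}{ds}(dX)\,\mathsf E_sD_XY. \tag{10c}$$

The thermodynamics is contained in the convex function

$$p(\kappa)=-\lim_{L\to\infty}V^{-1}\mathsf E\min\Omega_\kappa. \tag{11}$$

For cubes the limit exists by subadditivity. It is the same on the torus, since cutting $G$ along the faces costs at most $6L^2$, and each aggregate meeting the faces changes the minimum by at most $Z_X$. By Eq. (10b) the minimum has variance $O(V)$. Convexity then implies that $|G_\kappa|/V$ converges in probability to $v(\kappa)=p'(\kappa)$ wherever $v$ is continuous. This gas fraction vanishes for $\kappa<0$. It tends to Φ as $\kappa\to\infty$, because the whole pore space is an admissible $G$. We denote by θ the largest jump of $v$.

The adsorption isotherm is

$$\rho=\Phi\rho_l(T)-v(\kappa)\,\Delta\rho_b(T), \tag{12}$$

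so the coexistence curve has width $\theta\,\Delta\rho_b(T)$. When $\tau=1$, the function $v$ does not depend on temperature.

For an off-lattice fluid we take Eq. (1) as the model. It can be derived for the nearest-neighbor lattice gas of spacing σ, when the ratio $y$ of solid-fluid to fluid-fluid attraction is at least one. *For every $0<T<T_c$, the infinite-volume isotherm of this lattice gas obeys Eq. (12) up to $o(\Delta\rho_b)$ as $\sigma\to0$, at each continuity point of $v$. Its largest density jump satisfies*

$$\limsup_{\sigma\to0}\Delta\rho/\Delta\rho_b\le\theta. \tag{13}$$

The input is the large-deviation principle of Cerf and Pisztora, valid for all $T<T_c$ by results of Bodineau [16]. It concerns the coarse-grained density at $\mu=\mu_0$ in a smooth bounded domain $\mathcal D$ whose exterior is kept occupied. To order $\sigma^{-2}$ in the exponent, only the profiles $\rho_l-\Delta\rho_b1_G$ occur, and they have weight $\exp[-\gamma P(G)/k_BT]$. Here γ is the largest directional tension, and cubic symmetry gives $\tau\ge1/3$. For the partition function Ξ, Varadhan's lemma yields

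$$\frac{k_BT}\gamma\ln\frac{\Xi(\mu)}{\Xi(\mu_0)}\to-\frac{\kappa\rho_l}{\Delta\rho_b}|\mathcal D|-\min_{G\subset\mathcal D}\Omega_\kappa(G).$$

The ratio $\Xi(\mu)/\Xi(\mu_0)$ is the mean of a monotone function of the occupation numbers. By the FKG inequality, the pore space in a cube, with any $y\ge1$, can therefore be bracketed between slightly larger and slightly smaller smooth domains. The two brackets converge to the same value. From outside this follows from lower semicontinuity. From inside, shrinking the cube does not increase $P(G)$, and enlarging a bead $B$ to $B'$ increases it by at most $P(B')-P(B)$. The latter follows from Eq. (2), since any bounded set containing the convex set $B$ has perimeter at least $P(B)$.

Cutting the infinite system into cubes changes the left-hand side per unit volume by $O(1/L)$, uniformly in σ. The grand potentials thus converge, and by convexity so do the densities. This proves Eq. (12). At fixed $\mu\ne\mu_0$ the walls contribute only a surface term, so the isotherm tends to Φ times the continuous bulk one. Its limits at $\mu_0$ match those of Eq. (12) as $\kappa\to\pm\infty$. Since isotherms are monotone, Eq. (13) follows.

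Our last tool controls the fluctuations of $w$, although $w$ depends on the gel nonlocally. Let $Y=\int_Fw$ or $Y=\int_Ff$ for a fixed set $F$, and suppose that $Z_X\le Z$. By Eq. (8), $0\le D_XY\le Z$. By Eq. (7) and translation invariance, $\mathsf EY=n\langle Z_X\rangle|F|$ exactly, for every $n$.

Now reweight the gels by $e^{zY}$ with $z>0$. This multiplies the insertion rate of each aggregate by at most $e^{zZ}$. A point process whose insertion rate is everywhere below a Poisson intensity is stochastically smaller than that Poisson process, and the same holds with the inequalities reversed [15]. Hence $\frac d{dz}\ln\mathsf Ee^{zY}\le e^{zZ}\,\mathsf EY$, with the opposite inequality for $z<0$. Integrating gives, for both signs,

$$\ln\mathsf Ee^{z(Y-\mathsf EY)}\le n|F|\,(e^{zZ}-1-zZ).$$

Markov's inequality with $|z|\le1/Z$ then gives

$$\Pr(|Y-\mathsf EY|>x)\le2\exp\left[-\min\left(\frac{x^2}{4nZ^2|F|},\frac x{2Z}\right)\right]. \tag{14}$$

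## IV. RESULTS

We begin with the structure of the gas region, which determines where the transition can lie. Let $Q$ be a cube of side $r$. Consider the absolutely continuous measures ν carried by the solid in $Q$ such that $\nu(Q')\le\ell^2$ for every dyadic subcube $Q'$ of side ℓ, including $Q$ itself. Let $H(Q)\le r^2$ be the supremum of their masses. It can only grow when solid is added. With $v_Q=|G\cap Q|/r^3$, every gas region obeys

$$H(Q)\,v_Q\le C\,P(G;Q). \tag{15}$$

This is a form of the boxing inequality [17]. If $v_Q\le1/2$, it follows from Eq. (3). Otherwise, take the maximal dyadic subcubes in which the complement of $G$ has volume fraction above $1/16$. This fraction is then at most $1/2$, so each of them contains a perimeter of at least $c\ell^2\ge c\,\nu(Q')$. These cubes are disjoint and cover almost all of the solid in $Q$, which proves Eq. (15).

In equilibrium $P(G_\kappa)\le\kappa|G_\kappa|$, so translation invariance gives

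$$\mathsf E[H(Q)v_Q]\le C\kappa r^3\,\mathsf Ev_Q. \tag{16}$$

In particular $v(0^+)\le\Pr[H(Q)=0]$. Letting $r\to\infty$ shows that $v(0^+)=0$.

To estimate $H$, write $\varrho(Q')=\int_{Q'}\varrho$ and put $U(\mathbf r)=\sum_{Q'\ni\mathbf r}\varrho(Q')/\ell^2$. The measure with density $\varrho/U$ is admissible. The Schwarz inequality gives

$$H(Q)\ge\varrho(Q)^2/I,\qquad I=\int_Q\varrho U=\sum_{Q'}\varrho(Q')^2/\ell^2. \tag{17}$$

For a fractal gel, Eq. (9) implies $\mathrm{Var}\,\varrho(Q')\le C\phi\ell^3\min(\ell^3,a^{3-d_f}\ell^{d_f})$. Summing over scales, for $d_f\ne2$ and $r\ge a$, we find

$$\mathsf EI\le C\phi r^3\left[\phi r+a(r/a)^{(d_f-2)_+}\right]. \tag{18}$$

Choose $r=C_1a\phi^{-1/(3-d_f)}$, with $C_1$ so large that the relative variance of $\varrho(Q)$ is below $1/16$. With probability at least $1/2$, both $\varrho(Q)\ge\phi r^3/2$ and $I\le4\mathsf EI$ hold. In that case

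$$H(Q)/r^3\ge c\,\phi^\alpha/a,\qquad\alpha=\max\left(1,\frac1{3-d_f}\right).$$

The gel is also the superposition of $J$ independent gels of density $n/J$. With $r$ chosen for these, $H(Q)/r^3\ge\kappa_*\equiv c(\phi/J)^\alpha/a$ except with probability $2^{-J}$. Equation (16) then gives $\kappa_*(v-2^{-J})\le C\kappa v$. Just above a jump of height θ located at $\kappa_c$, we have $v\ge\theta$. Taking $J=\lceil\log_2(2/\theta)\rceil$, we obtain

$$\kappa_c\ge\frac ca\left[\frac\phi{\ln(2/\theta)}\right]^\alpha. \tag{19}$$

We now come to the phase diagram, and first bound its width from above. Let $R_X\le\xi/2$ be the electrostatic capacity of $X$, normalized to equal the radius for a sphere. *In any polydisperse gel, a jump of height θ at $\kappa_c$ satisfies*

$$\theta\,\kappa_c\le\left[4\pi n\langle b^2R_X\rangle\right]^{1/2}. \tag{20}$$

As in Ref. [8], we play fluctuations of the disorder against a surface cost. These fluctuations do not couple to the fluid density directly, and the link will be supplied by a contraction of the gel.

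Choose continuity points $0<\kappa_1<\kappa_c<\kappa_2$ of $v$, and set

$$W=\min[(w-\kappa_1)_+,\kappa_2-\kappa_1],\qquad\Theta_X=\mathsf E\int D_XW\ge0.$$

Let $\psi_X$ be the electrostatic potential of $X$, held at potential one inside a large grounded sphere and extended by zero outside it. Since $w-W$ is a nondecreasing function of $w$ and $0\le\psi_X\le1$, Eq. (8) gives

$$\int\psi_XD_Xw\le Z_X-\int D_XW+(\kappa_2-\kappa_1)\int\psi_X.$$

On the other hand $\int\psi_Xf_X=Z_X$, because $\psi_X=1$ on $X$. Therefore

$$\mathsf E\int\psi_XD_Xg\ge\Theta_X-(\kappa_2-\kappa_1)\int\psi_X. \tag{21}$$

We insert in Eq. (7) the random function $\Psi=\sum_Xb\,\psi_X$, where $b$ is evaluated for each aggregate. Since $g$ has zero mean, Eq. (10a) gives

$$\mathsf E\int\Psi g=nV\Big\langle b\,\mathsf E\int\psi_XD_Xg\Big\rangle.$$

The field $\nabla\Psi$ is a Poisson sum of zero mean, so its mean square is $n\langle b^2\int|\nabla\psi_X|^2\rangle$. Equations (7) and (21) and the Schwarz inequality yield

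$$n\langle b\,\Theta_X\rangle\le\mathcal R\equiv\Big[n\Big\langle b^2\!\int|\nabla\psi_X|^2\Big\rangle\Big]^{1/2}+(\kappa_2-\kappa_1)\,n\Big\langle b\!\int\psi_X\Big\rangle. \tag{22}$$

Next multiply all lengths in the gel by $e^{-s}$, with $s\ge0$, keeping $L$, $K$, $\kappa_1$ and $\kappa_2$ fixed. The intensity $nq(t)$ becomes $ne^{3s}q(t+s)$, whose logarithmic derivative in $s$ is at most $b(t+s)$. Use Eq. (10c), together with Eq. (22) for the contracted gel and contracted potentials. This gives

$$\frac d{ds}\,\frac1V\,\mathsf E_s\!\int W\le e^s\mathcal R. \tag{23}$$

By dimensional analysis of Eq. (1), the contraction changes $p(\kappa)$ into $e^sp(e^{-s}\kappa)$. Since $W=\kappa_2-\kappa_1-(\kappa_2-w)_++(\kappa_1-w)_+$, Eq. (4) gives

$$\lim_{L\to\infty}\frac1V\,\mathsf E_s\!\int W=\kappa_2-\kappa_1-e^s\left[p(e^{-s}\kappa_2)-p(e^{-s}\kappa_1)\right].$$

We integrate Eq. (23) from $0$ to $s$, let $L\to\infty$, divide by $s$ and let $s\to0$. The result is

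$$\big[\kappa v-p\big]_{\kappa_1}^{\kappa_2}=\int_{\kappa_1}^{\kappa_2}\kappa\,dv\le\mathcal R.$$

Shrinking the interval to $\kappa_c$ removes the second term of $\mathcal R$. Sending the grounded sphere to infinity turns $\int|\nabla\psi_X|^2$ into $4\pi R_X$. This proves Eq. (20).

We next show that a transition does occur. *There is a universal constant $\epsilon_0>0$ such that, whatever the shape and diameter of the aggregates,*

$$\theta\ge1-4\epsilon\qquad\text{if}\qquad\epsilon\equiv n^{2/3}A\le\epsilon_0. \tag{24}$$

The idea is that a large gas-liquid interface forces $g$ to have a large integral over the region it bounds, which Eq. (14) makes improbable. No symmetry between the two phases is needed.

Take $n^{-1/3}$ as the unit of length and $K=1$. The isoperimetric inequality gives $|X|\le\epsilon$, so we may take $Z=2\epsilon$. Let $L$ be a power of two, and divide the torus into unit blocks. Two blocks are adjacent if they touch. For a set Γ of blocks, $\Gamma^*$ denotes Γ together with its adjacent blocks. Put $\delta=c_1\epsilon^{2/3}$, with $c_1$ a small constant fixed below.

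We call a block $B_0$ *good* if every connected set $\Gamma\ni B_0$, of any number $m$ of blocks, satisfies

$$\int_{\Gamma^{**}}(f+w)\le\delta m,\qquad\Big|\int_Fg\Big|\le\delta m. \tag{25}$$

Here $F$ is any union of blocks whose boundary consists of faces of blocks of Γ. We claim that, for small ε, a block is good with probability at least $1-\epsilon$.

There are at most $C^m$ sets Γ, and the first integral has mean at most $C\epsilon m$. By Eq. (14), the first condition fails for some Γ of size $m$ with probability at most $Ce^{-c\delta m/\epsilon}$.

For the second condition we use the coarse-graining method of Ref. [18]. Let $F_k$ be the union of the dyadic cubes of side $2^k$ that are more than half filled by $F$. Then $F_0=F$. The last $F_k$ is empty or the whole torus, so the integral of $g$ over it vanishes.

The sets $F_k$ and $F_{k+1}$ differ only in cubes of side $2^{k+1}$ that have one child in $F_k$ and another outside it. By Eq. (3), each such cube contains an area of at least $c4^k$ of $\partial F$. There are thus at most $N=\lfloor Cm4^{-k}\rfloor$ of them, and only scales with $4^k\le Cm$ matter.

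Each of these cubes contains a block of Γ, and a walk of at most $2m$ steps from $B_0$ visits all of Γ. Their positions are therefore specified by $3N$ integers whose absolute values sum to at most $6m$. The number of possible functions $1_{F_k}-1_{F_{k+1}}$ is at most

$$3^{8N}\,2^{3N}\binom{6m+3N}{3N}\le\exp[C(k+1)m4^{-k}].$$

Each function is supported on a volume of at most $Cm2^k$. By Eq. (14), its integral against $g$ exceeds $\delta m2^{-k/4}/7$ in modulus with probability at most $8\exp[-c(\delta/\epsilon)m2^{-3k/2}]$. When $\delta/\epsilon$ is large, this outweighs the number of functions. The thresholds sum over $k$ to less than $\delta m$. The total probability of failure is thus at most $\sum_mC\exp[-c(\delta/\epsilon)m^{1/4}]$. Since $\delta/\epsilon=c_1\epsilon^{-1/3}$, the claim follows.

The rest of the argument is deterministic. Fix $\kappa<1$. Label a block $B$ gas if $\int_{B^*}\chi\le\epsilon$, liquid if $\int_{B^*}(1-\chi)\le\epsilon$, and mixed otherwise. A gas block and a liquid block cannot be adjacent. The connected components of the mixed blocks are called contours, and a contour is small if its diameter is less than $L/4$.

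For a finite connected set of blocks in space, the blocks adjacent to it within one component of its complement form a connected set [19]. Around a small contour, each of these sets therefore carries a single label. Define the hull of a small contour as the contour together with its interior, and relabel every maximal hull with the label found just outside it. The labels are then constant on each component of the complement of the large contours. Blocks adjacent to a large contour keep their labels, since a hull cannot contain or touch a large contour.

Let Γ be one small contour, or the union of all large ones. Let $F$ be the union of those components of its complement whose blocks adjacent to Γ were originally labeled liquid. Each block $B$ of $\Gamma^{**}\setminus\Gamma^*$ is adjacent to an unmixed block of $\Gamma^*$ in the same component. Hence $\int_B|\chi-1_F|\le\epsilon$.

Choose a cutoff $0\le\zeta\le1$ that equals one on $\Gamma^*$, vanishes outside $\Gamma^{**}$, and has $|\nabla\zeta|\le C$. Use Eq. (7) as an equality for χ and as an inequality for $(1-\zeta)(\chi-1_F)$. Subtracting gives

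$$\int[\zeta\chi+(1-\zeta)1_F]\,g\ \ge\int\zeta\,\tau(\nabla\chi)-\int|\nabla\zeta|\,|\chi-1_F|\ \ge(c\epsilon^{2/3}-C\epsilon)|\Gamma|. \tag{26}$$

The last step applies Eq. (3) to $B^*$ for each block $B$ of Γ. The left-hand side is at most $|\int_Fg|+\int_{\Gamma^{**}}(f+w)$.

Suppose that $B_0$ is good, and that Γ is either a small contour whose hull contains $B_0$ or the nonempty union of the large contours. Joining each component of Γ to $B_0$ by a shortest path gives a connected set of at most $5|\Gamma|$ blocks. Equation (25) then bounds the left-hand side of Eq. (26) by $10\delta|\Gamma|$. This is a contradiction if $c_1$, and then $\epsilon_0$, are small enough.

Consequently, if a good block exists, there is no large contour and no good block lies in a hull. The good blocks are then all gas or all liquid. Averaging and letting $L\to\infty$ gives $\min(v,1-v)\le2\epsilon$ at all continuity points $\kappa<1$. But $v(0^+)=0$, while $1-v(\kappa)\le\mathsf Ew/\kappa\le2\epsilon/\kappa$. The monotone function $v$ must therefore jump across the interval $(2\epsilon,1-2\epsilon)$. This proves Eq. (24).

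We can now collect the results for fractal gels with $d_f\ne2$. For these, $\epsilon\le Cu^{2/3}(\xi/a)^{d_f-2}$. If the gel is polydisperse, the right-hand side of Eq. (20) is at most $C\sqrt u/\xi$. With Eq. (19) this gives $\theta\le C\lambda^{-1}\ln^\alpha(2/\theta)$, where $\lambda=\phi^\alpha\xi/(a\sqrt u)$. Treating the cases $\theta\le1/\lambda$ and $\theta>1/\lambda$ separately, and using Eq. (9), we obtain

$$\theta\le C\,\frac{\ln^\alpha(2+\lambda)}\lambda,\qquad\lambda\asymp\begin{cases}u^{1/2}(\xi/a)^{d_f-2},&d_f<2,\\[2pt]u^{(d_f-1)/(6-2d_f)},&d_f>2,\end{cases} \tag{27}$$

where $\asymp$ means equality up to constant factors. For $d_f>2$, this bound does not depend on the porosity.

For $d_f>2$, some narrowing in fact persists at every overlap, with or without polydispersity. We show this by bounding $v$ on both sides near $\kappa=4/\xi$.

Equations (17) and (18) and the Schwarz inequality give $\mathsf EH(Q)\ge cr^2\min[1,u(r/\xi)^{3-d_f}]$ for $r\ge a$. Since $H\le Hv_Q+r^2(1-v_Q)$, Eq. (16) implies

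$$1-v(\kappa)\ge c\min[1,u(r/\xi)^{3-d_f}]-C\kappa r.$$

Because $3-d_f<1$, a small fixed value of $r/\xi$ makes the right-hand side larger than a positive constant for all $\kappa\le5/\xi$. This choice is allowed once $\xi/a$ is large. Physically, liquid fills the crevices of the aggregates, as in the fractal Kelvin law [20].

On the other hand, a cube of side $2\xi$ is free of solid with probability at least $e^{-27u}$. Filling the empty cubes of a grid with gas gives $p(4/\xi)\ge e^{-27u}/\xi$. By convexity, $v\ge e^{-27u}/4$ for $\kappa\ge4/\xi$. A jump at $\kappa_c\le4/\xi$ is limited by the first bound, and any other jump by the second.

Together with Eq. (24), this establishes the threshold. *For a fractal gel whose porosity tends to one at fixed overlap $u$,*

$$\theta\ge1-C(u)\,\phi^{(2-d_f)/(3-d_f)}\quad(d_f<2),\qquad\quad\theta\le1-c(u)\quad(d_f>2). \tag{28}$$

It remains to compare these results with experiment and with the integral-equation theory. For an isotropic fluid with $\theta>0$, Eq. (12) gives a coexistence curve with the bulk critical temperature, the bulk exponent and a reduced amplitude. This is the form used to fit the data of Ref. [1], whereas the theory of Ref. [4] has classical exponents. We do not compute the measured amplitudes, whose equilibrium character is in doubt [2,3].

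Equation (27) shows that there is no limit to the equilibrium narrowing. For $d_f=2.4$, the factor $1/\theta$ grows at least as $u^{7/6}$, up to logarithms, however little solid is present. For $1<d_f<2$ it diverges when ξ grows at fixed porosity, since $\lambda^2\asymp\phi(\xi/a)^{d_f-1}$. By contrast, aggregates with the DLCA dimension $d_f=1.8$ and a fixed overlap give a discontinuous isotherm at high enough porosity, with $1-\theta\le C\phi^{1/6}$. For these gels, a strong equilibrium narrowing can only be an effect of finite solid fraction or of finite bead size.

## V. CONCLUSION

We have obtained upper and lower bounds on the coexistence curve of a wetting fluid in a random off-lattice gel of large beads. They show that a high porosity does not by itself make the gel a weak perturbation. At fixed overlap, the bulk curve is recovered for $d_f<2$ and is not recovered for $d_f>2$. In the latter case a vanishing amount of solid can narrow the curve by an arbitrarily large factor. The fractal dimension enters only through the mass and the pair correlations of the aggregates.

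Two kinds of questions remain open. The first concerns the fluid. The capillary limit has been derived only for the lattice gas, and it is taken at fixed $T<T_c$, so it excludes the region where the bulk correlation length exceeds the bead size. The upper bounds carry over to the microscopic density jump through Eq. (13), but the discontinuity in Eq. (24) is that of the limiting isotherm. The second concerns the gel. We have not treated $d_f=2$, nor the correlations that the growth process creates between different aggregates. Nor have we decided whether θ is small or exactly zero when λ is large.
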